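\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cg}{\operatorname{Cg}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\G}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathcal R}

\title[Subdirect irreducibility is finitely axiomatizable]{Subdirect irreducibility in the variety of a finite group is finitely axiomatizable}
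\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebra is subdirectly irreducible if it has a least nonzero congruence. In general this is not a first-order property.

We show that the subdirectly irreducible members of the variety generated by any finite group form a finitely axiomatizable class. This confirms a conjecture of McNulty and Wang, which Grice had proved for nilpotent groups. The same holds for finite associative rings.

The argument applies to all finitely generated congruence modular varieties of finite type with finitely determined syntactic congruences. Nurakunov and Stronkowski derived the latter property from definable principal subcongruences. We reverse their implication for subdirectly irreducible algebras. It also follows that such a variety is finitely based exactly when its subdirectly irreducible members are finitely axiomatizable.
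\end{abstract}

\maketitle

\section{Introduction}

\subsection{What we prove}

The least nonzero congruence of a subdirectly irreducible algebra is its \emph{monolith}. For a variety $\V$ let $\V_{si}$ be the class of its subdirectly irreducible members. A class is \emph{finitely axiomatizable} if it is the class of all models of one first-order sentence. The following question goes back to unpublished work of McNulty and Wang; see the accounts in \cite{Gri1,Gri2}.

\begin{problem}\label{problem}
Let $\V$ be the variety generated by a finite group. Is $\V_{si}$ finitely axiomatizable?
\end{problem}

The answer is positive, and the axiom has a simple form.

\begin{theorem}\label{thm:groups}
Let $\V$ be generated by a finite group $\G$. There is a number $n$ such that, in every $\bS\in\V_{si}$ and for every $a\neq1$ in $\bS$, each element of the least nontrivial normal subgroup is a product of at most $n$ conjugates of $a$ and $a^{-1}$. The class $\V_{si}$ is finitely axiomatizable.
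\end{theorem}

Apart from the Oates--Powell theorem, only two properties of groups are needed. They are congruence modularity and having finitely determined syntactic congruences (FDSC, see Section \ref{sec:toolbox}).

\begin{theorem}\label{thm:general}
Let $\V$ be a finitely generated congruence modular variety of finite type with FDSC. There is a finite set $\Pi$ of congruence formulas with the following property. If $\bS\in\V_{si}$, $a\neq b$ in $\bS$, and $(c,d)$ lies in the monolith, then $\bS\models\pi(c,d,a,b)$ for some $\pi\in\Pi$. In particular, one first-order sentence defines $\V_{si}$ within $\V$.
\end{theorem}

J\'onsson asked whether finite axiomatizability of $\V_{si}$ forces a finitely generated variety $\V$ to be finitely based (see \cite{Gri2,Wil04}). For the varieties above the two properties coincide.

\begin{theorem}\label{thm:Jonsson}
Let $\V$ be as in Theorem \ref{thm:general}. Then $\V$ is finitely based if and only if $\V_{si}$ is finitely axiomatizable.
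\end{theorem}

\begin{corollary}\label{cor:other}
If $\V$ is generated by a finite associative ring, then $\V_{si}$ is finitely axiomatizable. The conclusions of Theorems \ref{thm:general} and \ref{thm:Jonsson} also hold for every congruence modular variety generated by a finite nilpotent algebra of finite type.
\end{corollary}

Examples in Section \ref{sec:axiom} show that FDSC cannot be dropped from Theorem \ref{thm:general}, and that finite generation cannot be weakened to local finiteness.

\subsection{How we prove it}

A derivation of a pair $(c,d)$ from a pair $(a,b)$ is a chain of polynomial images of $\{a,b\}$. It has a \emph{length}, and the polynomials in it have a \emph{depth}. FDSC bounds the depth only. In a group, for instance, conjugation has bounded depth, but the number of conjugates needed may be arbitrary. First-order definability requires both bounds.

Our starting point is the idea of Nurakunov and Stronkowski \cite{NS17}. They treat the two parameters separately. To test whether a congruence lies inside an equivalence relation, they pass to a smaller principal congruence that is under control, and apply finitely many translations to its generators. In this way they show that definable principal subcongruences (DPSC) imply FDSC. The converse fails for the variety of the symmetric group of degree three \cite{BW02}. Theorem \ref{thm:general} says that, for the varieties it covers, the converse survives on subdirectly irreducible algebras:
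\[
\V\text{ has DPSC}\quad\Longrightarrow\quad\V\text{ has FDSC}\quad\Longrightarrow\quad\V_{si}\text{ has DPSC}.
\]

We too move to a smaller pair, now in order to bound the length. If $\Cg(a,b)$ contains no nonzero abelian congruence, a variant of an argument of Baker and Wang \cite{BW02} gives a definable subcongruence. Otherwise we may assume that $\Cg(a,b)$ is abelian. We then apply the bounded test in two auxiliary algebras. In a subalgebra of the square it shows that being abelian is a first-order property of $(a,b)$. In an algebra of functions it shows that the ring acting on $\Cg(a,b)$ is \emph{additively} generated by polynomials of bounded depth.

Long sums are the remaining difficulty. A ring identity that fails must already fail on short sums of additive generators. So we descend to the monolith along a chain of verbal ideals, using one short sum at each step.

\subsection{Why we prove it; earlier work}

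Baker and Wang \cite{BW02} introduced DPSC to give a short proof of Baker's finite basis theorem. They showed that a locally finite variety of finite type with DPSC is finitely based exactly when $\V_{si}$ is finitely axiomatizable. The variety of a finite group is finitely based \cite{OP64}, but it need not have DPSC. So their method leaves Problem \ref{problem} unanswered.

Two cases were known. If all Sylow subgroups of $\G$ are abelian, then $\V_{si}$ consists of finitely many finite groups up to isomorphism, by Ol'shanskii's theorem \cite{Ols69}. For all other $\G$ it has infinite members. Grice settled the case of nilpotent $\G$ \cite{Gri1}. He then proved DPSC for $\V_{si}$ when $\V$ is congruence permutable and generated by a finite nilpotent algebra that is a product of algebras of prime power order \cite[Theorem 2.5]{Gri2}. Theorem \ref{thm:groups} removes nilpotence from the first result, and Corollary \ref{cor:other} removes the product decomposition from the second.

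Theorem \ref{thm:Jonsson} also gives negative information. Bryant's finite pointed group is not finitely based \cite{Bry82}. Hence the subdirectly irreducible members of its variety are definable within the variety, but are not finitely axiomatizable.

\section{Toolbox}\label{sec:toolbox}

All types are finite. We follow \cite{BS81} for universal algebra and \cite{FM87} for commutator theory.

\subsection{Determining principal congruences}

We write $\Cg^{\B}(a,b)$ for the congruence of $\B$ generated by $(a,b)$. A \emph{congruence formula} $\pi(u,v,x,y)$ is given by a finite sequence of terms $t_i(x,\bar z)$. It says that, for some $\bar z$, a chain with consecutive pairs $\{t_i(x,\bar z),t_i(y,\bar z)\}$ joins $u$ to $v$. By Mal'cev's lemma, $(c,d)\in\Cg^{\B}(a,b)$ if and only if $\B\models\pi(c,d,a,b)$ for some $\pi$.

A set $\Pi$ of such formulas \emph{defines} $\Cg(a,b)$ if every pair in this congruence is obtained with some $\pi\in\Pi$. A class has \emph{DPSC} if there is a finite $\Pi$ such that, in each of its members, for all $a\ne b$ there are $c\neq d$ with $\pi(c,d,a,b)$ for some $\pi\in\Pi$ and with $\Cg(c,d)$ defined by $\Pi$.

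Let $F$ be a set of terms $t(x,\bar z)$ that contains $x$. An \emph{$F$-link} of $(a,b)$ is a pair $\{t(a,\bar e),t(b,\bar e)\}$ with $t\in F$. We say that $F$ \emph{determines principal congruences} in a class if, in its members, $\Cg(a,b)$ is always the equivalence relation generated by the $F$-links of $(a,b)$. This is the same as the following test: for every equivalence relation $\varepsilon$,
\begin{equation}\tag{TEST}\label{test}
\Cg(a,b)\subseteq\varepsilon\quad\text{iff}\quad\text{all $F$-links of $(a,b)$ lie in $\varepsilon$.}
\end{equation}
Thus $F$ describes the largest congruence inside $\varepsilon$, its \emph{syntactic congruence}. A class has \emph{FDSC} if some finite $F$ has these properties \cite[Lemma 2.3]{CDFJ04}.

\begin{fact}[\cite{NS17}]\label{fact:NS}
A variety with DPSC has FDSC.
\end{fact}

\begin{lemma}\label{lem:W}
Let a finite set $F$ determine principal congruences in a congruence modular variety $\V$. Then $F$ does so in some finitely based congruence modular variety $\W\supseteq\V$.
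\end{lemma}

\begin{proof}
Take $t\in F$ and a basic translation $f$, and regard their parameters as free generators. In the free algebra of $\V$, a chain of $F$-links of $(x,y)$ joins $f(t(x,\bar z))$ to $f(t(y,\bar z))$. This is expressed by finitely many identities of $\V$. Let $\W$ be defined by these identities, for all $t$ and $f$, together with Day's identities for $\V$. In a member of $\W$, the equivalence relation generated by the $F$-links of a pair is closed under basic translations. Hence it is a congruence.
\end{proof}

\subsection{Commutators}

A congruence $\alpha$ is \emph{abelian} if $[\alpha,\alpha]=0$. This means that
\[
r(\bar u,\bar v)=r(\bar u,\bar v')\quad\text{implies}\quad r(\bar u',\bar v)=r(\bar u',\bar v')
\]
for all terms $r$ and all tuples $\bar u\mathrel\alpha\bar u'$, $\bar v\mathrel\alpha\bar v'$. It is \emph{perfect} if $[\alpha,\alpha]=\alpha$. The derived series is given by $\alpha^{(0)}=\alpha$ and $\alpha^{(k+1)}=[\alpha^{(k)},\alpha^{(k)}]$.

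\begin{fact}[{\cite[Chapters 2, 4--6 and 10]{FM87}}]\label{fact:CM}
The following hold in a congruence modular variety.
\begin{enumerate}
\item There are Day terms $m_i$. They satisfy $m_i(x,y,y,x)\approx x$. If $m_i(u,u,v,v)=m_i(u,w,w,v)$ for all $i$, then $u=v$.
\item The commutator is symmetric, distributes over joins and lies below the meet. In a quotient, the commutator of the images of two congruences is the image of their commutator. An abelian congruence permutes with every congruence.
\item There is a difference term $p$. If $\alpha$ is abelian, each class $o/\alpha$ is an abelian group with zero $o$ in which $p(x,y,z)=x-y+z$. Every polynomial operation is affine on products of $\alpha$-classes.
\item If the variety is generated by a finite algebra $\A$, then its subdirectly irreducible members with nonabelian monolith have at most $|A|$ elements.
\end{enumerate}
\end{fact}

Recall that a finite modular lattice is complemented iff its bottom is a meet of coatoms, iff its top is a join of atoms. Its intervals are then complemented too. The next lemma is standard, and we include a proof for convenience.

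\begin{lemma}\label{lem:finite}
Let $\A$ have $K$ elements and generate a congruence modular variety. Let $\B$ be a finite member of this variety and $\beta\in\Con\B$.
\begin{enumerate}
\item There is a chain $0=\beta_0\le\dots\le\beta_K=\beta$ in which all intervals $[\beta_{t-1},\beta_t]$ of $\Con\B$ are complemented.
\item If $\beta$ is solvable, then $\beta^{(K)}=0$.
\item If $\gamma\prec\beta$ and $\beta/\gamma$ is abelian, then each $\beta$-class contains at most $K$ classes of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\B=\D/\vartheta$, where $\D$ is a subdirect product of finitely many subalgebras of $\A$. Let $\eta_j$ be the projection kernels.

(1) Choose chains $\eta_j=\eta_{j,0}\le\dots\le\eta_{j,K}=1$ whose steps are covers or equalities, and put $\rho_t=\bigwedge_j\eta_{j,t}$. By modularity, $\rho_t\wedge\eta_{j,t-1}$ is equal to $\rho_t$ or covered by it. The meet of these congruences is $\rho_{t-1}$, so the interval from $\rho_{t-1}$ to $\rho_t$ is complemented. Joining or meeting a chain with a fixed congruence replaces each interval by a copy of a subinterval. So we may join with $\vartheta$, and then meet with the preimage of $\beta$.

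(2) The congruence $\beta_t$ is a join of covers of $\beta_{t-1}$. Modulo $\beta_{t-1}$ each of them is abelian, and distinct ones centralize each other. Hence $\beta_t^{(1)}\le\beta_{t-1}$.

(3) Apply the Jordan--H\"older theorem to the chain of meets $\eta_1\wedge\dots\wedge\eta_j$. It shows that the preimage of $\gamma\prec\beta$ is projective to a cover above some $\eta_j$, where the bound is clear. Suppose that $\gamma'\prec\beta'$ transposes up to $\gamma''\prec\beta''$. One of these quotients is abelian iff the other is. In that case $\beta'/\gamma'$ permutes with $\gamma''/\gamma'$. So the $\gamma'$-classes in $x/\beta'$ correspond bijectively to the $\gamma''$-classes in $x/\beta''$, for every $x$.
\end{proof}

\subsection{Rings}

Let $\R_s$ be the variety of associative rings generated by the rings $\End(L)$, where $L$ is an abelian group with at most $s$ elements. The constant $1$ is not part of this type. The variety $\R_s$ is locally finite. It is finitely based, since every finite associative ring is \cite{Kru73,Lvo73}. Fix a finite basis of identities $w\approx0$ for it. For a ring $\Lambda$, let $I_s(\Lambda)$ be the ideal generated by the values of these polynomials $w$. It annihilates every $\Lambda$-module with at most $s$ elements, and $I_1(\Lambda)=\Lambda$. We write $J(\Lambda)$ for the Jacobson radical.

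\begin{lemma}\label{lem:ring}
Let $s\ge2$ and let $\Lambda\in\R_s$ be a finite ring with identity. Then $J(\Lambda)\,I_{s-1}(\Lambda)^2=0$, and every simple $\Lambda$-module has at most $s$ elements.
\end{lemma}

\begin{proof}
The ring $\Lambda$ is an image of a finite subdirect product $\Gamma$ of rings $\Gamma_j\le\End(L_j)$ with $|L_j|\le s$. Suppose that $L_j$ has a proper nonzero invariant subgroup $L'$. Then $I_{s-1}(\Gamma_j)$ annihilates $L'$ and $L_j/L'$, so its square is zero. If there is no such subgroup, then $J(\Gamma_j)=0$. Surjections of finite rings map $J$ onto $J$ and $I_{s-1}$ onto $I_{s-1}$. So the first claim holds for $\Gamma$, and hence for $\Lambda$.

Let $L$ be a simple $\Lambda$-module. Take a maximal chain of invariant subgroups of the faithful $\Gamma$-module $\bigoplus L_j$, with factors of size at most $s$. The product of the annihilators of these factors is zero. Hence the annihilator $P$ of some factor $L'$ kills $L$. The nonzero finite ring $\Gamma/P$ acts faithfully and irreducibly on $L'$, so it is a full matrix ring over a field. Thus $L\cong L'$.
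\end{proof}

\begin{lemma}\label{lem:short}
Let $X$ generate the additive group of a ring $\Lambda$, and let $x$ belong to a $\Lambda$-module. Let $w$ be a ring polynomial of degree at most $D$. If $w(\bar\lambda)x\neq0$ for some $\bar\lambda$, then this also happens for a tuple whose entries are sums of at most $D$ elements of $X\cup-X$.
\end{lemma}

\begin{proof}
Write the entries of $\bar\lambda$ as sums of elements of $X\cup-X$, with disjoint sets of indices. For a set $T$ of indices let $\bar\lambda_T$ be the tuple of the corresponding partial sums. Expanding, we get $w(\bar\lambda_T)x=\sum_{U\subseteq T}y_U$, where $y_U$ collects the monomials whose set of indices is exactly $U$. We have $y_U=0$ for $|U|>D$. If $w(\bar\lambda_T)x=0$ whenever $|T|\le D$, then all $y_U$ vanish by induction on $|U|$. This gives $w(\bar\lambda)x=0$.
\end{proof}

\section{Determining monoliths}\label{sec:monoliths}

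In this section $\V$ is a congruence modular variety generated by an algebra with $K$ elements. A finite set $F$ determines its principal congruences, and $\W$ is as in Lemma \ref{lem:W}. We fix Day terms and a difference term for $\W$.

We begin with congruences that have no abelian part. The choice of a largest quotient in the next proof is taken from \cite{BW02}.

\begin{proposition}\label{prop:nonabelian}
Let $a\neq b$ in $\B\in\V$, and assume that $\Cg(a,b)$ contains no nonzero abelian congruence. Then it contains a pair $a'\neq b'$ such that $\Cg(a',b')$ is defined by finitely many congruence formulas.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the class of homomorphisms $h$ from $\B$ onto subdirectly irreducible algebras with nonabelian monolith, such that $h(a)\neq h(b)$.

We first show that $\mathcal H$ separates every pair $u\ne v$ in $\Cg(a,b)$. Put $\beta=\Cg(u,v)$. By assumption $\beta^{(K)}\neq0$. The term condition and induction on $k$ show that $\beta^{(k)}$ is the union of the congruences $(\beta\cap C^2)^{(k)}$, taken over finite subalgebras $\C$. By Lemma \ref{lem:finite}(2), some $\beta\cap C^2$ is not solvable. So it contains a nonzero perfect congruence of $\C$. This generates a congruence $\beta'\le\beta$ of $\B$ which is perfect and finitely generated. Let $\psi$ be maximal with $\beta'\not\le\psi$. Then $\B/\psi$ is subdirectly irreducible with perfect monolith, and $(u,v)\notin\psi$. The quotient map belongs to $\mathcal H$.

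By Fact \ref{fact:CM}(4) we can choose $h\in\mathcal H$ with $|h(B)|$ maximal. Take a finite subalgebra $\C$ with $a,b\in C$ and $h(C)=h(B)$, and put $\eta=\ker h\cap C^2$. Let $\gamma\le\Cg^{\C}(a,b)$ be minimal with $\gamma\not\le\eta$, and choose $(a',b')\in\gamma-\eta$. Then $\gamma=\Cg^{\C}(a',b')$ and $\gamma\wedge\eta\prec\gamma$. By modularity, $(\gamma\vee\eta)/\eta$ is the monolith of $\C/\eta$.

Let $g\in\mathcal H$ separate $a'$ and $b'$, and put $\eta'=\ker g\cap C^2$. The minimality of $\gamma$ gives $[\eta',\gamma]\le\eta'\wedge\gamma\le\eta$. The monolith of $\C/\eta$ is nonabelian, so $\eta'\le\eta$. By the choice of $h$, it follows that $\eta'=\eta$ and $g(C)=g(B)$. Therefore $g$ maps $\Cg^{\B}(a',b')$ into the monolith of $g(\B)$.

Now take $(u,v)\in\Cg^{\B}(a',b')$, and let $\D$ be generated by $C\cup\{u,v\}$. Put
\[
\delta=\Cg^{\B}(a',b')\cap D^2,\qquad\delta_0=\Cg^{\D}(a',b').
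\]
Let $\eta_1,\dots,\eta_r$ be the kernels on $\D$ of the maps $g$ just considered. Each $\D/\eta_j$ is subdirectly irreducible, and $\delta\vee\eta_j=\delta_0\vee\eta_j$ is the preimage of its monolith. Hence $\delta\wedge\eta_j\prec\delta$. These lower covers meet to $0$, since $\mathcal H$ separates the pairs of $\delta$. So $\delta_0$ has a complement $\xi$ in the interval below $\delta$.

Suppose that $\xi\neq0$. Then $\xi\vee\eta_j=\delta_0\vee\eta_j$ for some $j$. As $[\xi,\delta_0]=0$, the monolith of $\D/\eta_j$ is abelian, which is false. Thus $\delta=\delta_0$ and $(u,v)\in\Cg^{\D}(a',b')$. Up to isomorphism there are finitely many possibilities for $(\D,a',b',u,v)$, so finitely many congruence formulas suffice.
\end{proof}

We turn to abelian congruences. The calculation with Day terms below adapts the usual proof that the commutator is symmetric.

\begin{lemma}\label{lem:abelianFO}
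There is a first-order formula in $a,b$ which expresses, throughout $\W$, that $\Cg(a,b)$ is abelian.
\end{lemma}

\begin{proof}
Let $G$ be the finite set of terms
\[
q(x,y,\bar z)=m_i\bigl(z_0,\ t(x,\bar z_1),\ t(x,\bar z_2'),\ t(z_3,\bar z_2')\bigr).
\]
Here $t,t'\in F$, and $\bar z_2'$ is $\bar z_2$ with one entry replaced by $t'(y,\bar z_4)$. Consider the condition that, for all $q\in G$ and all tuples $\bar z$,
\begin{equation}\tag{AB}\label{ab}
q(a,a,\bar z)=q(b,a,\bar z)\quad\text{iff}\quad q(a,b,\bar z)=q(b,b,\bar z).
\end{equation}
It is first-order and symmetric in $a$ and $b$. It holds if $\alpha=\Cg(a,b)$ is abelian.

Conversely, assume \eqref{ab} in $\B\in\W$. Let $t\in F$, $\bar e\mathrel\alpha\bar e'$ and $t(a,\bar e)=t(a,\bar e')$. Put
\[
f_i(x,\bar u)=m_i\bigl(t(b,\bar e),\,t(x,\bar e),\,t(x,\bar u),\,t(b,\bar u)\bigr).
\]
Then $f_i(a,\bar e)=t(b,\bar e)=f_i(b,\bar e)$. We can pass from $\bar e$ to $\bar e'$ in finitely many steps, each moving one entry along an $F$-link of $(a,b)$. By \eqref{ab}, every step preserves the equality $f_i(a,\bar u)=f_i(b,\bar u)$. So $f_i(a,\bar e')=f_i(b,\bar e')$ for all $i$, and Fact \ref{fact:CM}(1) gives $t(b,\bar e)=t(b,\bar e')$. The same holds with $a$ and $b$ interchanged.

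Regard $\alpha$ as a subalgebra of $\B^2$. Let $\varepsilon$ be the equivalence relation on it that separates the diagonal from its complement. We have shown that all $F$-links of $((a,a),(b,b))$ lie in $\varepsilon$. By \eqref{test}, so does the congruence generated by this pair. That congruence relates $(u,u)$ to $(u',u')$ whenever $u\mathrel\alpha u'$. Hence it relates $(r(\bar u,\bar v),r(\bar u,\bar v'))$ to $(r(\bar u',\bar v),r(\bar u',\bar v'))$ for every term $r$ and all $\bar u\mathrel\alpha\bar u'$, $\bar v\mathrel\alpha\bar v'$. So $\alpha$ is abelian.
\end{proof}

Let $\alpha$ be an abelian congruence of $\B\in\W$ and let $o_1,o_2\in B$. Following \cite[Chapter 9]{FM87}, we attach a module to these data. Let $O_j$ be the group $o_j/\alpha$ with zero $o_j$, and put $N=O_1\oplus O_2$. Let $H_{kj}$ consist of the restrictions to $O_j$ of the unary polynomials $f$ with $f(o_j)=o_k$. By Fact \ref{fact:CM}(3), these form a group of homomorphisms from $O_j$ to $O_k$. The $2\times2$ matrices with $(k,j)$-entry in $H_{kj}$ form a ring with identity
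\[
\Lambda=\Lambda(\B,\alpha,o_1,o_2)\le\End(N).
\]
Let $X$ be the set of matrices with three zero entries and with the remaining entry, in position $(k,j)$, of the form
\[
u\mapsto t(u,\bar e)-t(o_j,\bar e)=p\bigl(t(u,\bar e),t(o_j,\bar e),o_k\bigr),
\]
where $t\in F$ and $t(o_j,\bar e)\in O_k$.

\begin{lemma}\label{lem:module}
The set $X$ generates the additive group of $\Lambda$. If $\B\in\V$, then $I_{K^2}(\Lambda)^K=0$.
\end{lemma}

\begin{proof}
Let $\mathbf P\le\B^{O_j}$ be generated by the inclusion map $\iota$ and the constant maps. Its elements are the restrictions of unary polynomials, and $\mathbf P\in\W$. For $f\in H_{kj}$ we have $(o_k,f)\in\Cg^{\mathbf P}(o_j,\iota)$. So a chain of $F$-links of $(o_j,\iota)$ joins the constant $o_k$ to $f$. All its members take values in $O_k$. The two ends of a link are maps $u\mapsto t(o_j,\bar q(u))$ and $u\mapsto t(u,\bar q(u))$, with $\bar q$ in $\mathbf P$. Put $\bar e=\bar q(o_j)$. Since $\bar q(u)\mathrel\alpha\bar e$ and $t$ is affine on $\alpha$-classes,
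\[
t(u,\bar q(u))-t(o_j,\bar q(u))=t(u,\bar e)-t(o_j,\bar e).
\]
Summing along the chain proves the first claim.

A failure of the second claim involves finitely many polynomials and elements. So we may assume that $\B$ is finite. For $\gamma\le\alpha$ let $N(\gamma)$ be the submodule $o_1/\gamma\oplus o_2/\gamma$. Take a chain $0=\alpha_0\le\dots\le\alpha_K=\alpha$ from Lemma \ref{lem:finite}(1). If $\gamma\prec\alpha_t$, then $N(\alpha_t)/N(\gamma)$ has at most $K^2$ elements by Lemma \ref{lem:finite}(3). Hence $I_{K^2}(\Lambda)$ maps $N(\alpha_t)$ into $N(\gamma)$. As $\alpha_{t-1}$ is a meet of such lower covers, the ideal maps $N(\alpha_t)$ into $N(\alpha_{t-1})$.
\end{proof}

The next proposition is where the length gets bounded. An element of a ring has \emph{size at most $n$} over a subset $X$ if it is the value, at elements of $X$, of a term in $+,-,\cdot,0,1$ with at most $n$ symbols.

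\begin{proposition}\label{prop:descent}
For all $s\geq2$ and $k\geq1$ there is $n$ with the following property. Let $\Lambda$ be a ring with identity, additively generated by $X$, such that $I_s(\Lambda)^k=0$. Let $N$ be a $\Lambda$-module, and let $y\neq0$ belong to all its nonzero submodules. Then for every nonzero $x\in N$ there is $\lambda$ of size at most $n$ over $X$ with $\lambda x=y$.
\end{proposition}

\begin{proof}
Write $I_r=I_r(\Lambda)$. Here ``bounded'' means bounded in terms of $s$ and $k$.

The module $M=\Lambda y$ is simple. Since $I_s$ is nilpotent, $I_sM=0$, and so $\Lambda/\Ann M\in\R_s$. We claim that $|M|\le s$. Otherwise choose $s+1$ elements of $M$. There is a finite subring $\Lambda_1$ of $\Lambda/\Ann M$, containing $1$, such that these elements lie in $\Lambda_1y$ and $y\in\Lambda_1(u-v)$ for any two distinct ones $u,v$. They remain distinct in a simple quotient of $\Lambda_1y$. This contradicts Lemma \ref{lem:ring}.

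Let $r\le s$ and $x\in N$. If $I_rx\neq0$, then $w(\bar\lambda)\lambda'x\neq0$ for some $w$ in the basis of $\R_r$ and some $\bar\lambda,\lambda'$. Lemma \ref{lem:short}, applied to $w(\bar z)z'$, gives
\begin{equation}\tag{STEP}\label{step}
\text{if $I_rx\neq0$, then $\lambda x\neq0$ for some $\lambda\in I_r$ of bounded size.}
\end{equation}
Since $I_s^k=0$, fewer than $k$ uses of \eqref{step} lead from any nonzero element to a nonzero element annihilated by $I_s$.

We now prove the following by induction on $r\le s$. \emph{If $x\neq0$ and $I_rx=0$, then some ring element of bounded size sends $x$ to a nonzero element of $M$.} For $r=1$ there is no such $x$. Let $r\geq2$. If $I_{r-1}x=0$, we use the induction hypothesis. Otherwise \eqref{step} gives $\lambda\in I_{r-1}$ with $\lambda x\neq0$. If $I_{r-1}\lambda x=0$, we use the induction hypothesis for $\lambda x$. In the remaining case \eqref{step} gives $\lambda'\in I_{r-1}$ with $x'=\lambda'\lambda x\neq0$. We show that $x'\in M$.

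Suppose not. For every $m\in M$ choose $\lambda_m$ with $\lambda_m(x'-m)=y$. The ring $\bar\Lambda=\Lambda/\Ann(\Lambda x)$ belongs to $\R_r$, so it is locally finite. As $M$ is finite, there is a finite subring $\Lambda_1\le\bar\Lambda$ that contains $1$ and the images of all $\lambda_m$, and such that the images of $\lambda$ and $\lambda'$ lie in $I_{r-1}(\Lambda_1)$. By Lemma \ref{lem:ring}, $J(\Lambda_1)$ annihilates $\Lambda_1x'$. So this $\Lambda_1$-module is semisimple, and $M\cap\Lambda_1x'$ has a complement $Y$ in it. Then $x'-m\in Y$ for some $m\in M$. It follows that $y=\lambda_m(x'-m)\in Y\cap M=0$, a contradiction. The induction is complete.

Finally, let $x'\in M$ be nonzero. The set $Xx'$ generates the group $M$, which has at most $s$ elements. So $y$ is a sum of at most $s$ elements of $Xx'$.
\end{proof}

In the following theorem the factors are not required to belong to $\V$.

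\begin{theorem}\label{thm:ultra}
Let $\bS=\prod\bS_i/\mathcal U$ be an ultraproduct of subdirectly irreducible algebras, and assume that $\bS\in\V$. Let $(c_i,d_i)$ be a pair of distinct elements in the monolith of $\bS_i$, and let $(c,d)$ be the resulting pair in $\bS$. Then $(c,d)$ lies in every nonzero congruence of $\bS$. In particular, $\bS$ is subdirectly irreducible.
\end{theorem}

\begin{proof}
Since $\W$ is finitely based, almost all $\bS_i$ belong to $\W$. Let $a\neq b$ in $\bS$. We must show that $(c,d)\in\Cg(a,b)$. We are free to replace $(a,b)$ by any pair of distinct elements in $\Cg(a,b)$. By Proposition \ref{prop:nonabelian}, we may therefore assume that $\Cg(a,b)$ is defined by a finite set $\Pi$ of congruence formulas, or that it is abelian. Let $(a_i,b_i)$ represent $(a,b)$.

In the first case, one first-order formula says that $\Pi$, with parameters $a$ and $b$, defines a congruence containing $(a,b)$. It holds in almost all $\bS_i$. The congruence so defined in $\bS_i$ is nonzero, and thus contains $(c_i,d_i)$. By \L o\'s's theorem, $(c,d)\in\Cg(a,b)$.

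In the second case, $\alpha_i=\Cg(a_i,b_i)$ is abelian for almost all $i$ by Lemma \ref{lem:abelianFO}. It contains $(c_i,d_i)$. Put $\Lambda_i=\Lambda(\bS_i,\alpha_i,a_i,c_i)$, with module $N_i$ and generating set $X_i$. The zero of $N_i$ is $(a_i,c_i)$, and
\[
x_i=(b_i,c_i),\qquad y_i=(a_i,d_i)
\]
are nonzero elements. We check the hypotheses of Proposition \ref{prop:descent}.

A nonzero element of $N_i$ has an entry $u\neq o_j$, where $o_1=a_i$ and $o_2=c_i$. A chain of polynomial images of $\{o_j,u\}$ joins $c_i$ to $d_i$, and it stays in $c_i/\alpha_i$. Summing along it gives $d_i\in H_{2j}u$. So $y_i$ lies in every nonzero submodule of $N_i$.

Next, $I_{K^2}(\Lambda_i)^K=0$ for almost all $i$. To see this, note that the equality says that finitely many ring polynomials vanish, namely
\[
w_1(\bar z_1)\,z_1'\,w_2(\bar z_2)\,z_2'\cdots w_K(\bar z_K)
\]
with $w_1,\dots,w_K$ in the basis of $\R_{K^2}$. By Lemma \ref{lem:short}, a failure is witnessed by one element of $N_i$ and boundedly many elements of $X_i$. Each of the latter is given by a term in $F$, a position and a tuple of parameters. So there are only finitely many forms of a witness. If there were a failure for almost all $i$, \L o\'s's theorem would give a failure in $\Lambda(\bS,\alpha^*,a,c)$, where $\alpha^*$ is the ultraproduct of the $\alpha_i$. But $\alpha^*$ is abelian and $\bS\in\V$, so this contradicts Lemma \ref{lem:module}.

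Proposition \ref{prop:descent} now gives $\lambda_i$ with $\lambda_ix_i=y_i$, of size bounded independently of $i$. The second entry of $\lambda_i(u,c_i)$, as a function of $u\in a_i/\alpha_i$, has the form $r(u,\bar e_i)$. Here the term $r$ comes from a fixed finite set, so we may take the same $r$ for almost all $i$. Then $r(a_i,\bar e_i)=c_i$ and $r(b_i,\bar e_i)=d_i$. Hence $r(a,\bar e)=c$ and $r(b,\bar e)=d$ in $\bS$.
\end{proof}

\section{Axiomatizability}\label{sec:axiom}

We first check FDSC for nilpotent algebras.

\begin{proposition}\label{prop:nilpotent}
A congruence modular variety generated by a finite nilpotent algebra has DPSC, and hence FDSC.
\end{proposition}

\begin{proof}
The variety has a Mal'cev term $p$, and its members are nilpotent of some fixed class $k$ \cite[Chapters 6 and 7]{FM87}. It has only finitely many binary terms up to equivalence. Let $a\neq b$ in a member $\B$. Let $\mathbf R\le\B^2$ consist of the pairs $(r(a,b),r(a,a))$, where $r$ is a binary term. Consider
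\[
\varphi\colon\mathbf R\times\B\to\B,\qquad\varphi((x,y),z)=p(x,y,z).
\]

Suppose that $\varphi$ is a homomorphism. Since $b=p(b,a,a)$ and $e=p(a,a,e)$, every term $t$ satisfies
\[
t(b,\bar e)=p\bigl(t(b,a,\dots,a),\,t(a,a,\dots,a),\,t(a,\bar e)\bigr).
\]
In a Mal'cev algebra, $\Cg(a,b)$ consists of the pairs $(t(a,\bar e),t(b,\bar e))$. So it consists of the pairs $(z,p(r(a,b),r(a,a),z))$, and a fixed finite set of formulas defines it.

Otherwise $\varphi$ fails to preserve some basic operation. Let $c\neq d$ be the two sides of the failed equation. Both are values at $b$ of polynomials from a fixed finite list of forms, and these two polynomials agree at $a$. So one of finitely many congruence formulas derives $(c,d)$ from $(a,b)$. Moreover, $(c,d)\in[\Cg(a,b),1]$, because $\varphi$ is a homomorphism whenever $\Cg(a,b)$ is central \cite[Proposition 5.7]{FM87}. We replace $(a,b)$ by $(c,d)$. After fewer than $k$ replacements the first case occurs. This proves DPSC, and Fact \ref{fact:NS} gives FDSC.
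\end{proof}

The next two examples mark the limits of Theorem \ref{thm:general}. In each of them an ultraproduct of members of $\V_{si}$ is subdirectly reducible, so $\V_{si}$ has no first-order axiomatization at all.

\begin{example}
Fix a prime $q$. The wreath products $\mathbb Z_q\wr\mathbb Z_q^m$ lie in the locally finite variety of extensions of elementary abelian $q$-groups by elementary abelian $q$-groups. Each is a $q$-group whose centre has order $q$ and consists of the constant functions in the base group. So each is subdirectly irreducible. Let $a$ be a function with one-point support. A nontrivial central element is not a product of fewer than $q^m$ conjugates of $a^{\pm1}$. In a nonprincipal ultraproduct, the normal closure of $a$ therefore meets the centre trivially.
\end{example}

\begin{example}
Let $\mathbf R$ be the nonassociative algebra over $\mathbb F_2$ with basis $e,v,g,z$, in which $ve=v$, $vg=z$, and all other products of basis vectors are zero. For $m\ge1$ let $\bS_m$ consist of the quadruples $(\ell,\phi,\epsilon,\delta)$, where $\ell$ is a linear form on $\mathbb F_2^m$, $\phi$ is any function from $\mathbb F_2^m$ to $\mathbb F_2$, and $\epsilon,\delta\in\mathbb F_2$. Addition is componentwise, and
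\[
(\ell,\phi,\epsilon,\delta)(\ell',\phi',\epsilon',\delta')=\bigl(0,\ \phi\ell',\ 0,\ \epsilon'{\textstyle\sum}\phi\bigr),
\]
where $\sum\phi$ is the sum of all values of $\phi$. This ring is an image of the ring of functions $\ell e+\phi v+\epsilon g+\psi z$ from $\mathbb F_2^m$ to $\mathbf R$, with $\delta=\sum\psi$. So it lies in the congruence permutable variety generated by $\mathbf R$.

Put $z_m=(0,0,0,1)$ and $v_m=(0,1,0,0)$. The constant $1$ and the products of linear forms span all functions. Hence right multiplications lead from any element with $\phi\neq0$ to $z_m$. From an element with $(\ell,\epsilon)\neq(0,0)$, one left multiplication leads to $z_m$ or to an element with $\phi\neq0$. So $\bS_m$ is subdirectly irreducible with least nonzero ideal $\{0,z_m\}$.

In a subring with fewer than $m$ generators, the first components lie in a proper subspace $E$ of linear forms. Every function $\phi$ of the forms in $E$ has $\sum\phi=0$. So the corresponding elements $(0,\phi,0,0)$ form a group that is closed under multiplication by the subring. It contains $v_m$ but not $z_m$. Thus no congruence formula derives $(z_m,0)$ from $(v_m,0)$ for infinitely many $m$. A nonprincipal ultraproduct of the $\bS_m$ therefore has two nonzero ideals with zero intersection.
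\end{example}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that no finite $\Pi$ works. For each finite $\Pi$ choose $\bS_\Pi\in\V_{si}$, a pair $a_\Pi\neq b_\Pi$, and a pair $c_\Pi\neq d_\Pi$ in the monolith, such that no formula of $\Pi$ derives the second pair from the first. Take an ultrafilter that contains $\{\Pi\mid\pi\in\Pi\}$ for every $\pi$. In the ultraproduct we have $a\neq b$ and $(c,d)\notin\Cg(a,b)$. This contradicts Theorem \ref{thm:ultra}. So a suitable $\Pi$ exists, and $\V_{si}$ is defined within $\V$ by
\[
\exists c,d\ \Bigl(c\not\approx d\ \wedge\ \forall a,b\ \bigl(a\not\approx b\to\textstyle\bigvee_{\pi\in\Pi}\pi(c,d,a,b)\bigr)\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Jonsson}]
A finite basis of $\V$, together with the sentence above, axiomatizes $\V_{si}$. Conversely, let a sentence $\sigma$ axiomatize $\V_{si}$, and suppose that $\V$ is not finitely based. Then every finite set $\Sigma$ of identities of $\V$ has a subdirectly irreducible model $\bS_\Sigma\notin\V$. A suitable ultraproduct of these models satisfies all identities of $\V$. By Theorem \ref{thm:ultra} it is subdirectly irreducible, so it satisfies $\sigma$. Then some $\bS_\Sigma$ satisfies $\sigma$ and belongs to $\V$, a contradiction.
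\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups} and Corollary \ref{cor:other}]
Groups and rings are congruence modular. Principal congruences of groups are determined by the terms $x$ and $z_0xz_1$. Those of associative rings are determined by $x$, $x+z_0$, $z_0x+z_1$, $xz_0+z_1$ and $z_0xz_1+z_2$. So Theorems \ref{thm:general} and \ref{thm:Jonsson} apply. Finite groups are finitely based \cite{OP64}, and so are finite associative rings \cite{Kru73,Lvo73}. Hence $\V_{si}$ is finitely axiomatizable in both cases.

For a group term $t$, the element $t(a,\bar e)\,t(1,\bar e)^{-1}$ is a product of conjugates of $a^{\pm1}$, one for each occurrence of $x$ in $t$. So the finite set $\Pi$ yields the bound $n$. The claim about nilpotent algebras follows from Proposition \ref{prop:nilpotent}.
\end{proof}

\end{document}
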